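# Covering Runs in VASS Are Linear in the Target

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known bound on the length of a shortest run covering a target $\mathbf y$ in a vector addition system with states (VASS) of geometric dimension $g$ is a polynomial in $\|\mathbf y\|$ of degree exponential in $g$. We reduce the degree to one. Coverability is witnessed by runs of length $(\|\mathbf y\|+1)\cdot S^{f(g)}$, where $S$ is the unary size of the VASS and $f(g)=2^{2^{O(g^2\log g)}}$. We also show that any such bound needs $f(g)\ge 2^{2^{\Omega(g)}}$. This settles the strong-linearity conjecture of Czerwiński, Guttenberg, Orlikowski, Sinclair-Banks and Zheng: linearity holds, but not with the singly exponential $f$ they proposed. Two further conjectures of theirs follow. For fixed SCC dimension, coverability is in PSpace and unboundedness has witnesses of exponential length.

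## 1 Introduction

A vector addition system with states (VASS) is a finite automaton that updates $d$ nonnegative counters and cannot test them for zero. The coverability problem asks whether some run leads from a source configuration to a configuration at least as large as a target. The boundedness problem asks whether only finitely many configurations are reachable. Both are ExpSpace-complete, by results of Lipton [10] and Rackoff [12]. Rackoff's method is to bound the length of a shortest witness. Künnemann, Mazowiecki, Schütze, Sinclair-Banks and Węgrzycki [8] sharpened his bound for coverability to a polynomial of degree $2^{O(d)}$.

Czerwiński, Guttenberg, Orlikowski, Sinclair-Banks and Zheng [2] replaced $d$ by the *geometric dimension* $g$, the dimension of the space spanned by cycle effects. For $n$ states, updates of magnitude at most $M$ and target vector $\mathbf y$, their bound is
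$$\mathrm{poly}(d,n,M,\|\mathbf y\|)^{2^{g+1}-1}.$$
They also studied the *SCC dimension*, the largest geometric dimension of a strongly connected component. For fixed SCC dimension their bounds are doubly exponential. The obstacle is the dependence on $\mathbf y$: when a polynomial bound is applied to one component after another, the degrees multiply. They therefore conjectured a bound $\|\mathbf y\|\cdot\mathrm{poly}(d,n,M)^{f(g)}$ with $f$ exponential.

The question of linearity is older. Hack [5] observed that covering runs are linear in the target when both the system and the source are fixed. Whether runs are linear when only the system is fixed was asked by Jecker [6]; see also [4]. Pilipczuk, Schmitz and Sinclair-Banks [11] list as open even the existence of a polynomial bound whose degree is independent of the system.

Linear bounds are known in special cases. Leroux [9] proved one for the distance between mutually reachable configurations. For three counters, the recent PSpace algorithms for reachability by Wang and Tan [14] and by Chen et al. [1] give linear bounds on certain counter values, with polynomial bounds on run length.

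**Our Contributions.** Our main result is that coverability is witnessed by runs of length
$$(\|\mathbf y\|+1)\cdot(2dnM)^{f(g)},\qquad f(g)=2^{2^{O(g^2\log g)}},$$
whatever the source is (Theorem 3). In particular, shortest covering runs are linear in every fixed VASS. Behind this lies a statement about exact reachability: a run whose counters stay below $P$ can be replaced by one of length linear in $P$ (Theorem 4).

The exponent $f$ is larger than the exponent in [2], so the earlier bound remains better for small targets. This price cannot be avoided. We construct VASS with $3k+O(1)$ counters and $O(4^k)$ states that need $\|\mathbf y\|\cdot 2^{2^{2^k}}/8$ steps for arbitrarily large targets (Theorem 24). Hence $f$ must be doubly exponential, and the conjecture of [2] is false as stated.

The intended applications of that conjecture survive. For fixed SCC dimension, we obtain exponential witnesses for coverability (Theorem 10) and for unboundedness (Theorem 11). This proves the conjectures on these two problems in [2, Section 8].

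We build on three earlier ideas. Ignoring large counters is due to Rackoff [12], and measuring the progress by rank is due to [2]. Pumping counters up, correcting the effect and pumping them down is the pattern of [7, 9]. The lower bound pays for zero tests from a budget, as in [3].

**Paper Organisation.** Section 2 fixes notation. Sections 3 and 4 derive the upper bounds from a compression lemma, which is proved in Section 5. Section 6 contains the lower bound, and Section 7 lists open problems. One combinatorial proof is deferred to Appendix A.

## 2 Preliminaries

Norms and distances refer to the max-norm.

**Vector Spaces and Convexity.** We use the following standard consequences of Cramer's rule and Carathéodory's theorem, usually without comment.

**Lemma 1.** *Let $b\ge\max(2,e)$. Call an integer vector of $\mathbb R^e$ small if its norm is at most $b$.*

1. *A subspace spanned by small vectors is the kernel of an integer $e\times e$ matrix with entries bounded by $b^{O(e)}$. If $B$ has small rows, then $\ker B$ is spanned by integer vectors of norm $b^{O(e)}$, and $\mathrm{dist}(v,\ker B)\le b^{O(e)}\|Bv\|$.*
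2. *The coordinates of a vector $v$ with respect to linearly independent small vectors are bounded by $b^{O(e)}\|v\|$. For some positive integer $q\le b^{O(e)}$, they are integers whenever $v\in q\mathbb Z^e$.*
3. *If the convex hull of a set of small vectors misses $0$, then its distance from $0$ is at least $b^{-O(e)}$. Otherwise at most $e+1$ of the vectors have a vanishing combination with positive integer coefficients bounded by $b^{O(e)}$.*

**Theorem 2** (Stromquist and Woodall [13]). *Given $e$ nonatomic probability measures on an interval and $t\in[0,1]$, some union of at most $e$ subintervals has measure $t$ in each of them.*

View a sequence of vectors in $\mathbb Z^g$ as a polygonal path, with one unit of time per vector. By Theorem 2, some union of at most $g+1$ time intervals carries exactly a fraction $t$ of both the duration and the sum. To see this, add a large constant to every coordinate to make the densities positive.

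**Vector Addition Systems with States.** A $d$-VASS has finitely many states and transitions $(p,\mathbf a,q)$ with effect $\mathbf a\in\mathbb Z^d$. Such a transition leads from the configuration $p(\mathbf x)$ to $q(\mathbf x+\mathbf a)$, provided both vectors lie in $\mathbb N^d$. A *run* is a sequence of such steps. It *covers* $t(\mathbf y)$ if it ends in $t(\mathbf y')$ with $\mathbf y'\ge\mathbf y$. An *unboundedness witness* is a run ending with a cycle whose effect is nonnegative and nonzero.

**Geometric Dimension.** The *cycle space* is the span of the effects of all cycles, and $g$ is its dimension. The SCC dimension $g_{\rm scc}$ is the maximum of this quantity over the strongly connected components (SCCs).

## 3 Coverability

We consider a VASS $V$ with the following parameters:

- $d$ counters and $n$ states;
- geometric dimension at most $g$, where $g\ge1$;
- effects of norm at most $M$, where $M\ge 1$.

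The next two theorems hold for a nondecreasing function $f(g)=2^{2^{O(g^2\log g)}}$.

**Theorem 3.** *If some run from $s(\mathbf x)$ covers $t(\mathbf y)$, then so does a run of length at most $(\|\mathbf y\|+1)(2dnM)^{f(g)}$.*

**Theorem 4.** *If two configurations are joined by a run on which no counter exceeds $P$, then they are joined by such a run of length at most $(P+1)(2dnM)^{f(g)}$.*

The proofs use a slightly more general kind of run, in which some steps may not be touched.

**Definition 5** (Trace). A *trace* of size $N\ge 2g$ has at most $N$ states and at most $N$ counters. It comes with an integer matrix $F$ that has one row in $\mathbb Z^g$ per counter, a rational vector $r_p$ for every state $p$, and a set of *free transitions* $(p,v,p')$ with $v\in\mathbb Z^g$. Such a transition has *move* $v$ and adds the integer vector $Fv+r_{p'}-r_p$ to the counters.

The trace itself is a run with nonnegative counters in which every step is a free transition or is *frozen*. A frozen step has arbitrary states, an arbitrary integer move and an arbitrary integer effect. All entries of $F$, of the $r_p$, of moves and of effects have magnitude at most $N$.

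We write $|\pi|$ for the length of a trace, $\mathrm{fr}(\pi)$ for its number of frozen steps and $\mathrm{mv}(\pi)$ for its total move. Its *rank* is the rank of $F$. A $D$-dimensional *output* is an integer $D\times g$ matrix $A$ with entries bounded by $N$, and we put $\mathrm{out}(\pi)=A\,\mathrm{mv}(\pi)$.

A *flat* is a subspace spanned by rows of $F$. We identify counters with their rows when speaking of flats. A flat is *$b$-low* on $\pi$ if it is spanned by counters that stay at most $b$ throughout $\pi$. The largest such flat is denoted $\mathcal F(\pi,b)$. The *height* at a given time is the least integer $b\ge1$ such that the counters of value at most $b$ span the row space of $F$.

**Definition 6** (Reduction). A *reduction* $\pi'$ of $\pi$ replaces some maximal stretches of free steps by strictly shorter paths of free transitions between the same states. The result must be a run with the same first and last configuration. It is *proper* if something was replaced, and its *saving* is $\mathrm{mv}(\pi)-\mathrm{mv}(\pi')$. For a flat $\mathcal G$, a *$\mathcal G$-reduction* is a reduction after all counters outside $\mathcal G$ have been deleted.

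A replacement with saving $v$ changes the total effect by $-Fv$. Reductions compose, and reductions of nonoverlapping intervals can be combined. Our main tool shortens several traces at once while preserving their combined output exactly.

**Lemma 7** (Compression). *For $k\le g$ and $D\ge1$ there is $\hat c=\hat c(k,D)$ with the following property. Let $\pi_1,\dots,\pi_m$ be traces of rank at most $k$ and size $N\ge2gD$, with $D$-dimensional outputs $A_i$. Let $P_i$ be a power of two such that the row space is $P_i$-low on $\pi_i$, and let $q\le N$ be a positive integer.*

*Then there is a finite sequence of* passes. *Each pass replaces the traces by reductions with savings $P_iv_i$, where*
$$v_i\in q\mathbb Z^g,\qquad \sum_i\|v_i\|\le N^{\hat c},\qquad\sum_iA_iv_i=0.$$
*Counters that stay at most $P_i$ keep this property. After the last pass,*
$$\sum_i\frac{|\pi_i|}{P_i}\le N^{\hat c}\Big(m+\sum_i\frac{\mathrm{fr}(\pi_i)}{P_i}+\Big\|\sum_i\frac{\mathrm{out}(\pi_i)}{P_i}\Big\|\Big).\tag{1}$$
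*Moreover, $\hat c(g,1)\le2^{2^{O(g^2\log g)}}$.*

To apply the lemma, we cut a run into stages on which suitable flats are low.

**Claim 8.** *There is a power of two $\gamma=N^{O(g)}$, with $\gamma\ge N$, such that the following holds whenever $b\ge\max(1,\mathrm{fr}(\pi))$.*

1. *The effect of $\pi$ is within $\gamma b$ of $F\,\mathrm{mv}(\pi)$.*
2. *If $\pi$ changes a spanning set of counters by at most $b$ each, then $\mathrm{mv}(\pi)$ is within $\gamma b$ of $\ker F$, and $\pi$ changes every counter by at most $\gamma b$.*
3. *If the height is at most $b$ at all times except possibly the last, then no counter varies by more than $\gamma b$.*

*Proof.* The vectors $r_p$ telescope between frozen steps, which gives (1). Item (2) follows by Lemma 1. For (3), classify times by a basis of counters of value at most $b$. There are at most $N^g$ classes. By (2), within one class every counter ranges over an interval of length $N^{O(g)}b$. Since consecutive values differ by at most $N$, the whole range has length $N^{O(g)}b$. ∎

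**Claim 9.** *Let $\pi$ have rank at most $k$, where $k\geq1$, and let $\max(1,\mathrm{fr}(\pi))\le\theta_0\le\dots\le\theta_k$. There are a factorisation $\pi=w_1\cdots w_r$ and flats $\mathcal G_1\supsetneq\dots\supsetneq\mathcal G_r$ of dimensions $k_l$, with $\mathcal G_1$ the row space, such that:*

1. *$\mathcal G_l$ is $2\gamma\theta_{k_l}$-low on $w_l$ whenever $w_l$ is nonempty.*
2. *$\mathcal F(\pi,\theta_0)\subseteq\mathcal G_r\subseteq\mathcal F(\pi,(k+2)\gamma\theta_k)$.*
3. *Replace each $w_l$ by a $\mathcal G_l$-reduction, of length at most $\theta_{k_l+1}/(2kN)$ if $l\ge2$. The result is a run from the original source. The counters of $\mathcal G_r$ end with their original values, and all others end with at least $\theta_1/2$.*

*Proof.* End stage $l$ at the first time when the counters of $\mathcal G_l$ of value at most $\theta_{k_l}$ fail to span $\mathcal G_l$. Let $\mathcal G_{l+1}$ be their span. If there is no such time, the stage is the last one.

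By Claim 8(3), the counters of $\mathcal G_l$ vary by at most $\gamma\theta_{k_l}$ during $w_l$. This gives (1). It also gives the second inclusion in (2), by following backwards the spanning counters that are small at the start of the last stage. The first inclusion holds by construction.

For (3), a counter that leaves the flat after stage $l$ has its original value at that moment, and this value exceeds $\theta_{k_l}$. The remaining stages subtract at most $\theta_{k_l}/2$ from it. ∎

*Proof of Theorems 3 and 4.* Keep only the transitions used by the given run, so that the SCCs form a chain joined by single transitions. Choose a set of at most $g$ coordinates on which the projection $\mathrm{pr}$ of the cycle space is bijective. Simple cycles span the cycle space. So Cramer's rule gives a positive integer $\delta$ and an integer matrix $F$, both bounded by $(gnM)^{O(g)}$, with $\delta v=F\,\mathrm{pr}(v)$ on that space.

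Let $\rho_p$ be the effect of a simple path from the initial state to $p$. Two paths with the same ends differ in effect by an element of the cycle space, as one sees by closing them up inside each SCC. Hence $\rho_p+\mathbf a-\rho_{p'}$ lies in that space for every transition $(p,\mathbf a,p')$.

Multiply all counters by $\delta$, give this transition the move $\mathrm{pr}(\mathbf a)$, and put $r_p=\delta\rho_p-F\,\mathrm{pr}(\rho_p)$. The run becomes a trace of size $N=(2dnM)^{O(g)}$ without frozen steps.

Let $C=N^{\hat c(g,1)}$. By Lemma 7 with zero output, an interval on which $\mathcal G$ is $b$-low has a $\mathcal G$-reduction of length at most $2Cb$. This proves Theorem 4. To retain the exact bound $P$, first add a counter holding $P-c$ for every counter $c$, which does not change the geometric dimension.

For Theorem 3, apply Claim 9 with $k=g$ and
$$\theta_e=2\delta(\|\mathbf y\|+1)(8gN\gamma C)^e.$$
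Each stage has a $\mathcal G_l$-reduction of length at most $4C\gamma\theta_{k_l}$. By Claim 9(3), together they form a covering run, of length at most $4(g+1)C\gamma\theta_g$. ∎

### 3.1 Coverability in Fixed SCC Dimension

**Theorem 10.** *If some run from $s(\mathbf x)$ covers $t(\mathbf y)$, then so does a run of length at most $(\|\mathbf y\|+1)(2dnM)^{O(n\,f(g_{\rm scc}))}$. For fixed $g_{\rm scc}$, coverability is in PSpace, also with binary encoding.*

*Proof.* Write the run as $\pi_1e_1\pi_2\cdots e_{m-1}\pi_m$, where $m\le n$, each $\pi_l$ stays in one SCC and each $e_l$ is a transition. Put $C=(2dnM)^{f(g_{\rm scc})}$ and $\mathbf y_m=\mathbf y$.

Suppose that $\pi_l$ ends at or above $\mathbf y_l$. Theorem 3 gives a run $\rho_l$ with the same source and final state, of length at most $C(\|\mathbf y_l\|+1)$, that also does so. Obtain $\mathbf y_{l-1}$ by truncating every entry of the final vector of $\pi_{l-1}$ at $\|\mathbf y_l\|+M(|\rho_l|+1)$.

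From any vector at or above $\mathbf y_{l-1}$, the path $e_{l-1}\rho_l$ is a run that ends at or above $\mathbf y_l$. Also $\|\mathbf y_{l-1}\|+1\le3MC(\|\mathbf y_l\|+1)$. Thus $\rho_1e_1\cdots\rho_m$ is a covering run of the stated length. It can be guessed step by step in polynomial space. ∎

## 4 Boundedness

**Theorem 11.** *For fixed $g_{\rm scc}$, every configuration that has an unboundedness witness has one of length $(2dnM)^{O(n)}$.*

*Proof.* We use the theorem of [2, Section 5]: in geometric dimension $g$, shortest unboundedness witnesses have length at most $\mathrm{poly}(d,n,M)^{(4g+2)^{2g+1}}$, independently of the source.

Let the final cycle of a witness start in $q(\mathbf v)$. Applied to the SCC of $q$, that theorem gives a witness $\rho$ from $q(\mathbf v)$ of length $(2dnM)^{O(1)}$. Let $\mathbf y$ be $\mathbf v$ with its entries truncated at $M|\rho|$. Then $\rho$ can be executed from any configuration at or above $q(\mathbf y)$. Cover $q(\mathbf y)$ using Theorem 10 and append $\rho$. ∎

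## 5 Compressing Bounded Runs

Lemma 7 follows from a statement that asks for just one cancellation among savings.

**Lemma 12** (Cancellation). *For $k\le g$ and $D\ge1$ there is an integer $c=c(k,D)\ge2$ with the following property. Let $\pi_1,\dots,\pi_m$, with $m\geq1$, be traces of rank at most $k$ and size $N\ge2gD$, with $D$-dimensional outputs $A_i$. Let the power of two $P_i$ bound the height of $\pi_i$, and suppose that*
$$L:=\sum_i|\pi_i|\ \ge\ N^c\Big(\sum_i\big(P_i+\mathrm{fr}(\pi_i)\big)+\Big\|\sum_i\mathrm{out}(\pi_i)\Big\|\Big).$$
*Then $0$ lies in the convex hull of*
$$\mathcal S=\{A_iv: i\le m,\ v\in\mathbb Z^g,\ P_iv\text{ is the saving of a proper reduction of }\pi_i\}.$$

*Proof of Lemma 7 from Lemma 12, for the same $k$ and $D$.* Add a complementary counter for each counter that stays at most $P_i$. This at most doubles the size, and all reductions now preserve these bounds. Let $X$ be the bracket in (1), which passes do not change. It suffices to find a pass that shortens some trace whenever (1) fails.

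Put $\kappa=4(2N)^c$. Cut $\pi_i$ into blocks of $\kappa P_i$ steps and discard the remainder. A block of $\pi_i$ *offers* $(i,v)$ if it has a proper reduction with saving $P_iv$, where $v\in\mathbb Z^g$. In that case $\|v\|\le2N\kappa$.

Let $n_0=\kappa^{O(D)}$ bound the sum of the coefficients in Lemma 1(3) for the vectors $A_iv$. Call a pair *rare* if fewer than $qn_0$ blocks offer it, and discard every block offering a rare pair. This discards at most $m\kappa^{O(g+D)}$ blocks.

Give the $b$ remaining blocks weights $1/P_i$, realised by taking copies. Their weighted length is $\kappa b$, and the weighted sum of their $P_i$ is $b$. Their frozen steps and output contribute at most $\kappa^{O(g+D)}X$. If (1) fails for a suitable $\hat c=O((g+D)c)$, this contribution is at most $b$, so Lemma 12 applies.

Lemma 1(3) now gives a vanishing integer combination of vectors $A_iv$ from pairs that are not rare. Multiply it by $q$ and realise it in distinct blocks. ∎

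We prove Lemma 12 by induction on $k$, for all $D$ simultaneously.

### The Base Case

For $k=0$, the state determines the configuration within each stretch of free steps. Cut such a stretch at the first visit to each state and erase cycles in every piece. This leaves a path of length at most $N^2$ through all states of the stretch, together with a collection of simple cycles. Any subcollection can be reinserted.

Call an erased cycle of $\pi_i$ *frequent* if at least $P_i$ erased cycles of $\pi_i$ have the same move $v$. Then $A_iv\in\mathcal S$. All but $N^{O(g)-c}L$ steps lie in frequent cycles, so the mean output of these cycles has norm at most $N^{O(g)-c}$. For a suitable $c=O(g+D)$, Lemma 1(3) gives the conclusion.

### The Induction Step

Let $k\ge1$ and suppose that $0\notin\mathrm{conv}\,\mathcal S$. We maintain a subspace $E$ of outputs such that the traces often return close to earlier positions modulo $E$. Frequent returns allow us to shorten the traces while changing the output only within $E$. As long as $E\ne0$, a linear form separating $\mathcal S\cap E$ from $0$ lets us decrease $\dim E$. Once $E=0$, any such shortening is a contradiction.

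**Parameters.** We write $x^*$ for $x^p$, where $p$ is bounded by a fixed polynomial in $g$, $D$ and $\hat c(k-1,5gD)$. Different occurrences may have different exponents. Let $a$ be an integer, polynomial in the same quantities, that is much larger than all these exponents. None of them depends on $a$. Put
$$\Delta=k+3,\qquad J_0=2D(D+1)k^2\Delta,\qquad J=J_0+(k+1)\Delta+1.$$
Let $H_0$ be a sufficiently large constant power of $\gamma$, and put
$$H_{e+1}=H_e^{a^{J+1}},\qquad\Theta=H_{D+1},\qquad K=\Theta^{a^{D+2}}.$$

We use the induction hypothesis only in the following form, which we call *compressing*.

**Claim 13.** *Let $s\ge H_0$ and $\sigma_1,\dots,\sigma_m$ be powers of two. Suppose that $\mathcal G_i$ is $s\sigma_i$-low on $w_i$, and that $\dim\mathcal G_i<k$ or $\sigma_i=1$. Allow outputs with at most $5gD$ rows and entries bounded by $s$, and let $q\le s$. Then the conclusion of Lemma 7 holds for $\mathcal G_i$-reductions, with $\sigma_i$ in place of $P_i$ and $s^*$ in place of $N^{\hat c}$. Counters of $\mathcal G_i$ that stay at most $s\sigma_i$ keep this property.*

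*Proof.* Delete the counters outside $\mathcal G_i$. If the rank is still $k$, then $\sigma_i=1$, and we record in the state the values of $k$ spanning counters bounded by $s$. The effect of a free transition then has the form $r'_{p'}-r'_p$, so we obtain a trace of rank $0$ and size $s^{O(g)}$. Now apply Lemma 7 for rank $k-1$ with $P_i=s\sigma_i$. ∎

**Phases and covers.** In phase $e\in\{0,\dots,D\}$, the space $E\subseteq\mathbb R^D$ has dimension $D-e$. For each trace put
$$U=\{v: Fv=0,\ Av\in E\},\qquad U_{\mathbb Z}=U\cap\mathbb Z^g.$$
We omit the index $i$ when it is clear. With $H=H_e$, the space $U$ will be spanned by integer vectors of norm at most $H$. It will also be the kernel of an integer $g\times g$ matrix $B$ with entries bounded by $H$. The *levels* of the phase are $s_j=H^{a^j}$ for $j\le J$. Thus $s_j^*\le s_{j+1}$ and $s_J\le\Theta$.

**Definition 14** (Cells and covers). A *cell* of *scale* $\sigma$, where $\sigma\le P_i$ is a power of two, is a set of times of one trace such that:

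- the interval between any two of them has at most $K\sigma$ free steps, at most $\sigma$ frozen steps, and move within $\sigma$ of $U$;
- either $\sigma=1$, or the height at all of them exceeds $\Theta\sigma$.

An interval between two times of a cell is a *loop* of scale $\sigma$. The *span* of a cell is the smallest interval containing it.

A *cover* of a family of traces is a set of disjoint cells containing the starting time of every free step. Its *weight* is the sum of the scales plus the number of frozen steps. Its *depth* is the largest number of spans containing one time.

The cells of a cover of depth $\omega$ can be split into $\omega$ classes with pairwise disjoint spans. Note also that Claim 13 applies to subintervals of a loop $w$ with the flat $\mathcal F(w,s_j\sigma)$, because this flat has dimension less than $k$ if $\sigma>1$.

A trace may pass through $\log P_i$ scales, and our bounds must not depend on this number. The next lemma, proved in Appendix A, regroups the steps so that few scales overlap.

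**Lemma 15** (Sorting). *Every trace $\pi$ of height at most $P$ can be replaced by finitely many traces, called* strands, *with the same matrix $F$, total length at least $|\pi|$ and total move $\mathrm{mv}(\pi)$, such that:*

1. *Reductions of the strands yield a reduction of $\pi$ with the same total saving. It is proper if one of them is.*
2. *For $U=\ker F$, the strands have a cover of depth at most $\omega_0=\Theta^{O(g)}\log K$ and weight at most*
$$\omega_0\big(|\pi|/K+K^{O(1)}(P+\mathrm{fr}(\pi))\big).$$

Let $\Pi$ consist of the strands of all $\pi_i$. In every phase, $\Pi$ has a cover of depth at most $\omega$ and weight at most $\nu$. Initially $\omega=\omega_0$ and
$$\nu=\omega_0L\big(1/K+K^{O(1)}/N^c\big).\tag{2}$$
We take the constant here large enough that $\nu\ge2^{g+1}K\sum_iP_i$ and $\nu\ge D\|\mathrm{out}(\Pi)\|$. Both $\omega$ and $\nu$ only grow.

A reduction of the strands is *admissible* if, for each $i$, the total saving of the strands of $\pi_i$ lies in $P_iU_{\mathbb Z}$.

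If $E\ne0$, choose a Euclidean unit vector $\lambda\in E$ that is positive on the finite set $\mathcal S\cap E$. If $E=0$, put $\lambda=0$. The *value* of a trace is $\lambda\cdot\mathrm{out}$. An admissible reduction cannot increase the total value, so
$$\text{every admissible reduction of }\Pi\text{ has value at most }\nu.\tag{3}$$

**Definition 16** (Profitable loop). A loop $w$ of scale $\sigma$ is *profitable at* $j_0\le J_0$ if, for every $j\in[j_0,j_0+k\Delta]$, it has an $\mathcal F(w,s_j\sigma)$-reduction with saving in $\sigma U_{\mathbb Z}$, length at most $s_{j+2}\sigma$ and value at least $s_{j+1}\sigma$. It is *profitable* if this holds for some $j_0$.

### Many Returns Give a Reduction

Compressing ignores some counters. We now show that enough returns to one cell let us make those counters large, and restore them exactly afterwards.

**Lemma 17.** *Let $m\ge1$ and $R=(m\Theta)^{k+1}$. Let $t_0<\dots<t_R$ belong to a cell of scale $\sigma$. Then two nonconsecutive times among them bound a loop that has a reduction with:*

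- *saving in $\sigma U_{\mathbb Z}$;*
- *length at most $m\Theta^2\sigma$;*
- *no counter varying by more than $\Theta\sigma$.*

*If every $[t_l,t_{l+1}]$ begins with a loop of this cell that is profitable at the same $j_0$, then the reduction can be chosen with value at least $m\sigma$.*

*Proof.* Without the last assumption, put $j_0=0$.

*Step 1: a uniform window.* Start with $W=[t_0,t_R]$ and $j=j_0$. Split $W$ into $m\Theta$ *rounds*, each consisting of equally many intervals $[t_l,t_{l+1}]$. If some round $w$ has $\mathcal F(w,s_{j+\Delta}\sigma)\supsetneq\mathcal F(W,s_j\sigma)$, restart with $w$ and $j+\Delta$. There are at most $k$ restarts. In the end $j\le j_0+k\Delta$, and all rounds $w$ satisfy
$$\mathcal F(w,s_{j+\Delta}\sigma)=\mathcal F(W,s_j\sigma)=:\mathcal F.$$
Compressing with output $B$ gives every loop of this cell inside $W$ an $\mathcal F$-reduction of length $s_j^*\sigma$ with saving in $\sigma U_{\mathbb Z}$.

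*Step 2: corrections of both signs.* Call an integer vector $v$ of norm at most $s_j^*$ *two-sided* for a round $w$ if, for both signs, $w$ has an $\mathcal F$-reduction of length $s_j^*\sigma$ with saving in $\sigma(\pm v+U_{\mathbb Z})$. Let $U'$ be spanned by $U$ and the two-sided vectors. We claim that every prefix of $w$ has its move within $s_j^*\sigma$ of $U'$.

Write $w=w'w''$ and compress the pair $w',w''$, both with output $B$. A pass has savings $\sigma v',\sigma v''$ with $v'+v''\in U_{\mathbb Z}$. Perform all earlier passes, and then perform this pass on only one of the two halves. The total saving lies in $\sigma(v'+U_{\mathbb Z})$ for one choice and in $\sigma(-v'+U_{\mathbb Z})$ for the other.

In both cases the resulting move is within $s_j^*\sigma$ of $U$. Compressing the result as a single trace therefore shows that $v'$ is two-sided. After all passes, $w'$ has length at most $s_j^*\sigma$, and the claim follows.

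Choose two-sided vectors $v_1,\dots,v_h$ forming a basis of $U'/U$, and call this tuple the *type* of the round. There are $s_j^*$ types, so one of them occurs at least $m\Theta/s_j^*$ times. Our loop extends from its first to its last occurrence. Put $\Lambda=U_{\mathbb Z}+\sum_l\mathbb Zv_l$.

*Step 3: pumping.* Apply Claim 9 to the first round with $\theta_e=s_{j+2+e}\sigma$. Its last flat is $\mathcal F$, by Claim 9(2) and Step 1. If $\sigma>1$, the first stage is empty because the initial height exceeds $\Theta\sigma$. Hence Claim 13 applies to every nonempty stage.

Compress each stage using an output matrix with kernel $U'$ and an integer $q\le s_j^*$ such that $q\mathbb Z^g\cap U'\subseteq\Lambda$. By Step 2, the output of the stage has norm at most $s_j^*\sigma$. So a stage of dimension $e$ shrinks to length $s_{j+2+e}^*\sigma$, and Claim 9(3) applies.

We obtain a run, valid on all counters, of length at most $s_{j+\Delta}\sigma$ and with saving in $\sigma\Lambda$. At its end the counters of $\mathcal F$ have their original values, and all others are at least $s_{j+3}\sigma/2$. Do the same to the last round with time reversed.

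*Step 4: joining the ends.* Modulo $\sigma U_{\mathbb Z}$, the two savings add up to $\sigma\sum_l\beta_lv_l$ with integers $\beta_l$. We have $|\beta_l|\le s_{j+\Delta}^*$, because the original rounds have moves within $\sigma$ of $U$ and their replacements are short.

Cancel this sum using $\sum_l|\beta_l|$ intermediate rounds of our type, each contributing one vector $\pm v_l$. There are enough of them, since $\Theta\ge s_{j+\Delta}^a$. Interleave the vectors proportionally, so that their partial sums stay within $s_j^*$ of a line segment.

Compress the remaining rounds as in Step 1. In the profitable case, use instead the level-$j$ reduction of the initial profitable loop of the round, and compress only the rest. That reduction is also an $\mathcal F$-reduction, since the flat of this loop contains $\mathcal F$. Each such round then has value at least $\sigma$.

The total saving lies in $\sigma U_{\mathbb Z}\subseteq\ker F$, so the two ends match. The counters of $\mathcal F$ are nonnegative throughout.

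For the other counters, Claim 8(1) shows that the original vectors at round boundaries differ by at most $s_j^*\sigma$. Hence the new vectors at these boundaries lie within $s_j^*\sigma$ of the segment between the two pumped vectors. On this segment, all counters outside $\mathcal F$ are at least $s_{j+3}\sigma/2$. Each intermediate round has length at most $2s_{j+2}\sigma$, so no counter becomes negative.

The bounds on length and variation follow from this description. The end rounds and correcting rounds number at most $s_{j+\Delta}^*$ and lose at most $s_{j+\Delta}^*\sigma$ in value. In the profitable case the value is therefore at least $(m\Theta/s_j^*-s_{j+\Delta}^*)\sigma\ge m\sigma$. ∎

Call a loop *collapsible* if it has a reduction with saving in $\sigma U_{\mathbb Z}$ and length at most $\Theta^2\sigma$. We need two bookkeeping facts.

**Claim 18.** *Suppose that nonoverlapping loops have reductions with savings in $\sigma U_{\mathbb Z}$, where $\sigma$ is the scale of the loop. After omitting loops of total scale at most $2^g\sum_iP_i$, they form an admissible reduction.*

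*Proof.* Fix $i$. Whenever two items of the same scale $\sigma<P_i$ have savings congruent modulo $2\sigma$, merge them into an item of scale $2\sigma$. Its saving is divisible by $2\sigma$. In the end at most $2^g$ items of each scale below $P_i$ remain, and we omit them. ∎

**Claim 19.** *Take a cover of weight at most $\nu'$ and depth at most $\omega$. Replace nonoverlapping loops by frozen paths of total length $\ell$, with the same end configurations and the same moves modulo $U$. The result has a cover of depth at most $\omega$ and weight at most $2\omega(\nu'+\ell)$.*

*Proof.* Remove the deleted times. Cut each cell greedily into consecutive cells whose spans contain at most $\sigma$ frozen steps. Every cut accounts for more than $\sigma$ frozen steps, and every frozen step lies in at most $\omega$ spans. ∎

**Claim 20.** *Strands with a cover of weight at most $\nu'$, where $\nu'\ge\nu$, have an admissible reduction of total length at most $\Theta^*\nu'$.*

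*Proof.* Factor each strand into as few pieces as possible, each a single step or a collapsible loop. By Lemma 17 with $m=1$, no cell contains more than $\Theta^{k+1}$ piece boundaries. Collapsing all these loops therefore leaves length at most $\Theta^{k+3}\nu'$. The loops omitted in Claim 18 have total length at most $(K+1)2^g\sum_iP_i\le\nu$. ∎

### Profitable Loops Are Rare

For a cell $C$, let $\sigma_C$ be its scale and let $p_C$ be the largest number of its nonoverlapping profitable loops.

**Claim 21.** *Suppose that strands satisfying (3) have a cover of depth at most $\omega$ and weight at most $\nu'$, where $\nu'\ge\nu$. Then*
$$\sum_C\sigma_Cp_C\le(\Theta\omega)^*\nu'.$$
*Moreover, the strands factor into single steps and unprofitable loops so that the number of single steps plus the total scale of the loops is at most $(\Theta\omega)^*\nu'$.*

*Proof.* Let $m=\Theta^*\omega$ be sufficiently large and put $R=(m\Theta)^{k+1}$. Suppose that the sum exceeds the stated bound. Pass to cells with disjoint spans, losing a factor of at most $\omega$. In each of them, group the profitable loops into consecutive batches of $(J_0+1)R$. Every batch contains $R$ loops that are profitable at the same level, so Lemma 17 applies to it.

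Using Claim 18, we obtain an admissible collection of reduced loops of total scale $\beta\ge\nu'$ and total value at least $m\beta$.

In each reduced loop, no counter varies by more than $\Theta\sigma$. Replace it temporarily by a frozen path of length $\Theta^*\sigma$ with the same end configurations and the same move modulo $U$. Choose this path to pass through the componentwise minimum of the counters of the reduced loop. Its length does not depend on $m$.

By Claims 19 and 20, the new strands have an admissible reduction of length $\Theta^*\omega\beta$. Now substitute the reduced loops for the frozen paths. This keeps the counters nonnegative, because each path attains the minimum of its loop. We obtain an admissible reduction of the original strands with value at least $m\beta-\Theta^*\omega\beta>\nu$, contradicting (3).

For the second assertion, take a factorisation with the fewest pieces. Two nonconsecutive piece boundaries in one cell must bound a profitable loop. So a cell $C$ contains at most $2p_C+2$ boundaries. ∎

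### Decreasing the Dimension

A *candidate* is a vector $\mu\in\mathbb Z^D$ of norm at most $s_J$ that is not orthogonal to $E$. A *mixture* is a convex combination of $0$ and of vectors $\mathrm{out}(w)/\sigma$, where each $w$ is an unprofitable loop of scale $\sigma$. These loops may come from $\Pi$ or from modified strands.

**Claim 22.** *For every candidate $\mu$, at least one of the following holds.*

- *(a) With $E\cap\mu^\perp$ in place of $E$, the family $\Pi$ has a cover of depth $(\Theta\omega)^*$ and weight $(\Theta\omega)^*\nu$.*
- *(b) There are mixtures $z,z'$ with $\|z+z'\|\le H$ and $|\mu\cdot z|\ge\Theta^2$.*

*Proof.* Let $G=(\Theta\omega)^*$ be sufficiently large. In a cell of scale $\sigma$, give time $t$ the colour $\lfloor\mu\cdot\mathrm{out}([0,t])/(G\sigma)\rfloor$. Cut the cell greedily into consecutive batches with $2\Theta^{k+1}+2$ colours each. We call these batches full; the last batch may have fewer colours.

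Suppose first that the full batches have total scale at most $(\Theta\omega)^*\nu$. Between times of the same colour, the move is within $G\Theta^*\sigma$ of $U\cap\ker(\mu^{\mathsf T}A)$. Every batch therefore splits into $(G\Theta)^*$ cells for this smaller space. This gives (a).

Otherwise, choose in each full batch $\Theta^{k+1}+1$ times whose colours differ pairwise by at least two. Lemma 17 gives a collapsible loop with $|\mu\cdot\mathrm{out}|\ge G\sigma$. Thin out these loops in four steps:

1. Keep only cells with disjoint spans.
2. Discard the profitable loops, whose total scale is bounded by Claim 21.
3. Keep one sign of $\mu\cdot\mathrm{out}$.
4. Apply Claim 18.

There remains a family $X$ of nonoverlapping unprofitable loops of total scale $\beta\ge\nu$. It satisfies $|\mu\cdot\mathrm{out}(X)|\ge G\beta$, and collapsing it is admissible.

Collapse the loops of $X$ and freeze the resulting steps. The new strands still satisfy (3), and by Claim 19 they have a cover of weight $\Theta^*\omega\beta$. Factor them by Claim 21, and let $Y$ be the resulting family of unprofitable loops.

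Choose $\nu''=(\Theta\omega)^*\beta$, independently of $G$, to bound the total scales of $X$ and $Y$, the number of single steps and the length of the collapsed loops. Since $\|\mathrm{out}(\Pi)\|\le\nu$, we have $\|\mathrm{out}(X)+\mathrm{out}(Y)\|\le H\nu''$. Then $z=\mathrm{out}(X)/\nu''$ and $z'=\mathrm{out}(Y)/\nu''$ satisfy (b). ∎

**Claim 23.** *If $E\ne0$, then some candidate satisfies (a).*

*Proof.* Suppose that every candidate $\mu$ has mixtures $z_\mu,z'_\mu$ as in (b). We show that one of their loops is profitable.

*Step 1: a level.* Among the $z_\mu$, choose a basis of their span of maximal volume. Every $z_\mu$ is a combination of this basis with coefficients in $[-1,1]$.

By Carathéodory's theorem, a basis vector and its partner $z'_\mu$ together need at most $2D+2$ loops. Call these loops a *team*, treating repetitions as separate copies. All teams together have at most $2D(D+1)$ members.

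For each member $w$, the flat $\mathcal F(w,s_j\sigma)$ changes at most $k$ times as $j$ grows. So there is $j_0\le J_0$ such that none of these flats changes on $[j_0,j_0+k\Delta]$. Put $s=s_{j_0}$. All reductions below are relative to these flats.

*Step 2: a candidate.* To compress subintervals of the members of a team *jointly*, we use the output $A$ in $D$ shared coordinates, and the output $B$ in $g$ separate coordinates for each member. This takes at most $5gD$ rows. If $\sigma_lv_l$ is the total saving of member $l$ in one pass, then
$$v_l\in U_{\mathbb Z},\qquad\sum_lA_lv_l=0,\qquad\|A_lv_l\|\le T=s^*.$$
Here $T$ does not depend on the number of subintervals.

Let $E'$ be spanned by the vectors $z\in E\cap\mathbb Z^D$ with $\|z\|\le T$ and $|\lambda\cdot z|\le\varepsilon$. For a suitable $\varepsilon=1/s^*$ we have $E'\ne E$. Indeed, otherwise expanding $\lambda$ in a basis of such vectors would give $\lambda\cdot\lambda<1$. Hence some candidate $\mu$ of norm $s^*$ is orthogonal to $E'$.

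By the choice of the basis, some team $w_1,\dots,w_r$ has coefficients $t_l\in[0,1]$ such that, after renumbering,
$$\Big\|\sum_lt_l\,\mathrm{out}(w_l)/\sigma_l\Big\|\le H,\qquad t_1|\mu\cdot\mathrm{out}(w_1)|/\sigma_1\ge\Theta.$$
From now on, divide all lengths, outputs and values in member $l$ by $\sigma_l$.

*Step 3: gaining value.* Put $\rho=s_{j_0+k\Delta+2}$. By Theorem 2, select in $w_l$ at most $g+1$ intervals carrying a fraction $t_l$ of its move. Applying the theorem repeatedly, divide the selection into $\rho$ *shares* with equal moves. This uses $O(g\rho)$ cuts per member. Round all cuts to integer times.

Fix $h\le\rho$ and compress the $h$-th shares of all members jointly. Their joint output and their number of intervals are at most $\rho^*$, so their final length is at most $\rho^*$. Initially, however, the share of $w_1$ has $|\mu\cdot\mathrm{out}|\ge\Theta/\rho-\rho^*$, and $\Theta\ge\rho^a$.

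So some pass has $\mu\cdot A_1v_1\ne0$. Then $A_1v_1\in E\setminus E'$, which implies $|\lambda\cdot A_1v_1|>\varepsilon$. Perform the earlier passes, and perform this pass either only on member $1$ or only on the other members. The two choices change the joint output by opposite vectors of norm at most $T$. One of them increases the total value by more than $\varepsilon$.

Do this for all $h$. The selected intervals now have total value at least $\rho\varepsilon-s^*$ and joint output of norm at most $\rho s^*$. There are only $O(gD)$ of them, so compressing them jointly brings their length down to $\rho s^*$ and preserves their total value. In each member, also compress the unselected intervals with output $B$, down to length $s^*$.

Some member now has a reduction with saving in $\sigma U_{\mathbb Z}$, value $G\ge\rho\varepsilon/(2r)$ and length at most $s^*G$. In particular $G\ge2s_{j_0+k\Delta+1}$.

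*Step 4: all required levels.* Let $j\in[j_0,j_0+k\Delta]$. By Theorem 2, keep at most $g+1$ intervals of this reduction that carry a fraction $2s_{j+1}/G$ of its length and move, and round their ends. The remaining intervals have total move within $s^*\sigma$ of $U$. Compress them with output $B$.

The result has value at least $2s_{j+1}-s^*\ge s_{j+1}$ and length at most $s^*s_{j+1}\le s_{j+2}$. So this member is profitable at $j_0$, a contradiction. ∎

*Proof of Lemma 12.* While $E\ne0$, use Claim 23 to replace $E$ by $E\cap\mu^\perp$. Since $\|\mu\|\le s_J$, Lemma 1 shows that the new spaces $U$ satisfy the bound $H_{e+1}$. Each phase multiplies $\omega$ and $\nu$ by at most $(\Theta\omega)^*$.

After $D$ phases we have $E=0$. By (2) and Claim 20, there is an admissible reduction of total length at most
$$(\Theta\log K)^{a^{D+1}}L\big(1/K+K^{O(1)}/N^c\big).$$
The first factor is at most $\sqrt K$. So this length is less than $L$ once $N^c$ is a sufficiently large constant power of $K$. Some $\pi_i$ then has a proper reduction with saving in $P_iU_{\mathbb Z}$. As $E=0$, this means $0\in\mathcal S$, a contradiction.

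This choice gives $c(k,D)\le a^{O(JD)}$, and hence
$$\log c(k,D)\le(2gD)^{O(1)}\log c(k-1,5gD).$$
Starting from $(k,D)=(g,1)$, the recursion has depth $g$ and $D$ never exceeds $(5g)^g$. Thus $c(g,1)$ and $\hat c(g,1)$ are at most $2^{2^{O(g^2\log g)}}$. ∎

## 6 A Doubly Exponential Lower Bound on the Exponent

**Theorem 24.** *For every $k\ge1$ there is a VASS with $3k+O(1)$ counters, $O(4^k)$ states and $M=2$ that has positive coverability instances with arbitrarily large $\|\mathbf y\|$ in which every covering run has length at least $\|\mathbf y\|\cdot2^{2^{2^k}}/8$.*

For these systems $\mathrm{poly}(d,n,M)=2^{O(k)}$. So a bound $\|\mathbf y\|\cdot\mathrm{poly}(d,n,M)^{f(g)}$ with nondecreasing $f$ requires $f(g)\ge2^{2^{g/3-O(1)}}$.

The idea is to send tokens through $r=2^k$ lossy conversions and then double them, so that the losses almost cancel the doubling. Put
$$m_i=2^{2^i},\qquad Z=2^{2^r},\qquad p_i=\prod_{l<i}\frac{m_l+1}{m_l}.$$
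Since $\prod_{l<r}(m_l+1)=Z-1$ and $\prod_{l<r}m_l=Z/2$, we have $1=p_0<\dots<p_r=2-2/Z$.

*Proof.* Let $R=2^{k+1}Z$, let $X$ be a large multiple of $R^k$, and put $\Phi=X(Z-1)$. These numbers enter only the source and the target, not the VASS.

*Leaves.* For $i<r$, leaf $i$ converts a counter $u$ into a counter $v$. It first sets an auxiliary counter $\mathsf a$ to $m_i$ by repeated squaring, using $O(1)$ counters with zero tests and $O(i+1)$ states. With $\mathsf b=0$, it then repeats the following block any number of times:

1. Decrement $u$.
2. Loop: decrement $\mathsf a$ and $u$, and increment $\mathsf b$ and $v$.
3. Loop: decrement $\mathsf b$ and increment $\mathsf a$.

Finally it empties $\mathsf a$ and $\mathsf b$ and tests both for zero. One execution of the block turns $h+1$ units of $u$ into $h\le m_i$ units of $v$. In the last leaf, every increment of $v$ is by $2$ instead.

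*The tree.* Arrange the leaves from left to right in a complete binary tree of height $k$, stored in the control graph. A node of height $j\ge1$ converts $u$ into $v$ by repeating any number of times: call the left child on $(u,u_j)$, then call the right child on $(u_j,v)$. The VASS calls the root once, on $(\mathsf x,\mathsf x)$.

A complementary counter bounds $u_j$ by $B_j=\Phi/R^{k-j+1}$. Another counter limits the total number of calls of height $j$ to $(2R)^{k-j}$. Initially $\mathsf x=X$ and all $u_j$ are zero. The target requires $\mathsf x\ge2X$.

*Zero tests.* Every tested counter $c$ has a complement $\bar c$ with $c+\bar c=Z$. A test decrements a budget counter, moves tokens from $\bar c$ to $c$, and then moves tokens back. Each moved token increments a score counter. The score grows by at most $2Z$, and by exactly $2Z$ only if $c=0$ before and after the test.

Let $C$ be the number of tests in the run described next, which does not depend on $X$. The budget starts at $C$ and the target requires score $2ZC$. Hence all tests in every covering run are correct. For large $X$ we have $\|\mathbf y\|=2X$.

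*A covering run.* Let every internal call repeat exactly $R$ times. Let every call of leaf $i$ consume $\Phi/(R^kp_i)$ units. This number is divisible by $m_i+1$, so the call can use $h=m_i$ throughout.

Each $u_j$ stays at most $B_j$ and is emptied in each repetition. The counter $\mathsf x$ stays at least $X-\Phi/R\ge0$. It ends at $X-\Phi+2\Phi/p_r=2X$.

*Every covering run is long.* Give $\mathsf x$ price $1$. At the start of a call of height $j$, give $u_j$ price $p_i$, where $i$ is the first leaf of the right child. Consider the total worth of $\mathsf x,u_1,\dots,u_k$, which must grow by at least $X$.

All prices lie in $[1,2]$, so price changes contribute at most
$$\sum_{j=1}^k(2R)^{k-j}B_j\le2^k\Phi/R\le X/2.$$
For $i<r-1$, a block of leaf $i$ changes the worth by $hp_{i+1}-(h+1)p_i\le0$. In the last leaf, each productive step yields worth $2$ rather than $p_r$, an excess of $2/Z$. The run therefore has at least $XZ/4=\|\mathbf y\|Z/8$ steps. ∎

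## 7 Future Research

The best exponent in Theorem 3 lies between $2^{2^{\Omega(g)}}$ and $2^{2^{O(g^2\log g)}}$. We leave this gap open.

We also do not settle the version of Jecker's question [6] for exact reachability. By Theorem 4, it is now equivalent to a question about counter values alone: in a fixed VASS, can every reachable pair of configurations be joined by a run whose counters are linear in the norms of the two endpoints?

## A Missing Proof of Section 5

*Proof of Lemma 15.* Write $L=|\pi|$. Recall that $K\ge\Theta$ and that $\Theta$ exceeds any constant power of $\gamma$ needed below. One step changes the height by at most $N$.

**Cutting into parts.** In the current interval, initially all of $\pi$, take a time of maximal height $b$. Extend it in both directions until the height drops below $b/K^4$ or the interval ends. Cut out this piece and recurse on what remains.

A piece that creates a new cut has length at least $b/(2N)$. So the heights at all cuts sum to at most $4NL/K^4$. Within a piece, all heights are at least $b/(2NK^4)$.

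Cut each piece further after every $K^4b$ steps. The heights at these extra cuts sum to at most $L/K^4$. Call the resulting intervals *parts*.

A part $w$ is *good* if its two end heights and $\mathrm{fr}(w)$ sum to at most $|w|/K^2$. The other parts have total length at most $L/K+K^2(2P+\mathrm{fr}(\pi))$, and their steps will be frozen in the strands. A good part satisfies $K^2\le|w|\le K^4P$, and its heights lie between $|w|/K^9$ and $2N|w|$.

A good part is *isolated* if every counter is, at its start, either *near* (below $|w|/K$) or *far* (above $K|w|$). The spanning counters that are small at the end of such a part must have been near. So by Claim 8(2), the part changes every counter by at most $\gamma|w|/K$. Its *class* is the power of two $\ell$ with $|w|\le\ell<2|w|$.

**The strands.** There is one strand for each class, which executes the isolated parts of that class in order. One further strand, the *bank*, executes all other parts. We divide the tokens of each counter among the strands as follows.

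- Between two consecutive parts of class $\ell$, strand $\ell$ *keeps* $2N\ell$ tokens if the counter is at least $8N\ell$ throughout the gap. Otherwise it keeps none. It also keeps none before its first part and after its last.
- At the start of one of its parts, strand $\ell$ holds $2N\ell$ tokens of each far counter. Of each near counter it holds all tokens that other strands do not keep.
- The bank holds the rest.

Since the classes are distinct powers of two, the kept tokens are never more than half of a counter. So all holdings are nonnegative. During the parts of the bank, its height is between half the height of $\pi$ and that height. During the parts of strand $\ell$, its height is between $\ell/(4K^9)$ and $2N\ell$, and is at most the height of $\pi$.

Join successive parts of a strand by a nonempty frozen path of move zero that visits all holdings the strand has in between. In addition, for each frozen step of $\pi$, give the bank $K^2$ idle frozen steps at the corresponding position.

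**Reassembling reductions.** Given reductions of the strands, execute the replaced parts in their original order. At any time, the counter vector is a sum of one vector per strand. Each summand is a configuration of that reduced strand, or is zero if the strand has not begun or has finished. The sum is therefore nonnegative, and its final value is unchanged. This proves (1).

**Counting frozen steps.** At either end of a part of class $\ell$, adjusting a holding takes $O(\gamma\ell/K)$ steps. The exception is a far counter that is not kept in the adjacent gap, which takes $O(N\ell)$ steps. Summed over the first and last parts of all classes, these exceptions cost $K^{O(1)}P$.

In every other exceptional case, the counter crosses the band $[K\ell/8,K\ell/4]$ during the gap. Bands of different classes do not overlap, and neither do gaps of the same class. Since each counter has total variation at most $NL$, these cases cost $N^{O(1)}L/K$ altogether.

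The adjustments of the bank mirror those of the other strands. So the total number of frozen steps is at most
$$\gamma^{O(1)}L/K+K^{O(1)}\big(P+\mathrm{fr}(\pi)\big).\tag{4}$$

**The cover.** Give a free step of a strand the least scale $\sigma$ such that the height at its start is at most $2\Theta\sigma$. For each $\sigma$, cut the strand into *windows*, closing a window when it has $K\sigma$ free steps or $\sigma$ frozen steps. A window is *occupied* if it contains a free step of its own scale.

In an occupied window, classify the starting times of these steps by a basis of counters of value at most $2\Theta\sigma$. By Claim 8(2), each class splits into $\Theta^{O(g)}$ cells. So each occupied window contributes $\Theta^{O(g)}$ cells.

We claim that each step lies in $O(N^{g+1}\log K)$ occupied windows. In strand $\ell$ only $O(\log K)$ scales occur, so it remains to consider the bank.

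For a basis $I$ of counters and a counter $i$, write $F_i=\beta F_I$. Let $\varphi_{I,i}=c_i-\beta c_I$, evaluated on the counters $c$ of $\pi$. By Claim 8(1), this quantity changes by at most $\gamma^{O(1)}b$ across an interval of $\pi$ with at most $b$ frozen steps, where $b\ge1$.

Fix a step of the bank, corresponding to time $t$ of $\pi$. Suppose that it lies in an occupied window of scale $\sigma>1$. This window contains a free step of scale $\sigma$ from a good part $w$ that is not isolated. The height bounds give $|w|/K^{11}\le\sigma\le|w|$.

At the start of $w$, some basis of counters has values at most $|w|/K^2$, and some counter lies in $[|w|/K,K|w|]$. So some $\varphi_{I,i}$ lies in $[|w|/(2K),2K|w|]$ at that time.

Because of the idle steps, the number of frozen steps of $\pi$ between that time and $t$ is at most
$$|w|/K^2+\sigma/K^2+2\le4|w|/K^2.$$
Hence $\varphi_{I,i}(t)\in[|w|/(4K),4K|w|]$. Thus $\sigma$ is within a factor $K^{O(1)}$ of one of at most $N^{g+1}$ numbers determined by $t$. This proves the claim, and with it the bound on the depth.

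For the weight, charge every closed occupied window to its steps, at $1/K$ per free step and $1$ per frozen step. The final windows, over all strands and occurring scales, have total scale $K^{O(1)}P$. Together with the claim and (4), this gives the bound in (2). ∎
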